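\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pf}{\noindent\underline{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Coh}{\mathbf{Coh}}

\title{$K$-theory of $\D$-modules on algebraic stacks:\\
d\'evissage and Riemann--Roch theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
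\setcounter{section}{-1}

\section{Introduction}

Riemann--Roch formulas for differential operators rest on a theorem of
Quillen \cite{q}. On a smooth variety, the induction $E\mapsto E\otimes\D$
identifies the $K$-theory of coherent sheaves with that of coherent
$\D$-modules. It commutes with proper direct images, so index formulas for
$\D$-modules follow from the Grothendieck--Riemann--Roch theorem \cite{la}.
To\"en carried this argument over to Deligne--Mumford stacks
\cite[Chapter 4]{to}. The characteristic classes then take their values in
the cohomology of the inertia stack $I_F$.

The stacks which carry the $\D$-modules of representation theory and of the
geometric Langlands correspondence have stabilizers of positive dimension.
To\"en gives both subjects as motivation, and expects his results to extend
to general algebraic stacks. But the first step already fails. The group
$K_0$ of coherent sheaves on $B\G_m$ is $\Z[t,t^{-1}]$, while that of
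coherent $\D$-modules is $\Z$. For a quotient of the plane by $\G_a$, the
two groups can be $\Z$ and $\Z^2$ (see \ref{ex}). The purpose of this text
is to find what replaces Quillen's theorem, and to deduce Riemann--Roch
theorems from it.
\medskip

The answer involves the Lie algebra $L_F$ of the inertia stack. Its points
are the pairs $(x,a)$, where $x$ is a point of $F$ and $a$ is an
infinitesimal automorphism of $x$. As $a$ is also an infinitesimal
automorphism of the pair $(x,a)$, every coherent sheaf on $L_F$ has a
tautological endomorphism $w$. Let $\G(L_F)$ be the $K$-theory spectrum of
all coherent sheaves on $L_F$, and $\G^{(1)}(L_F)$ that of the sheaves on
which $w=1$. Let $\K^{\D}(F)$ be that of coherent $\D$-modules on $F$.
\medskip

\noindent{\bf Theorem A.} {\it Let $F=[X/H]$, where $H$ is a complex linear
algebraic group and $X$ is a quasi-projective scheme, possibly singular,
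with a linearized action. There is a triangle of spectra
$$\K^{\D}(F)\stackrel{\delta_F}{\longrightarrow}\G(L_F)
\stackrel{r}{\longrightarrow}\G^{(1)}(L_F),$$
where $r$ sends a sheaf to the cone of $w-1$. It is compatible with direct
images by proper equivariant morphisms.}
\medskip

The theorem holds with integral coefficients, in all degrees, and without
any hypothesis on the stabilizers or on the existence of a moduli space. We
prove it also for $\D$-modules twisted by a character of the Lie algebra of
$H$, which includes Whittaker modules.

The third term is zero exactly when no stabilizer contains $\G_m$. In this
case one obtains a Riemann--Roch isomorphism of the same shape as for
Deligne--Mumford stacks. It involves the whole inertia stack, unipotent
automorphisms included.
\medskip

\noindent{\bf Theorem B.} {\it Suppose moreover that no stabilizer of $F$
contains $\G_m$. For all $n\geq0$ there are isomorphisms onto the higher
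Chow groups of the inertia stack
$$\tau^{\D}_F:\K^{\D}_n(F)\otimes\C\stackrel{\sim}{\longrightarrow}
CH_*(I_F,n)\otimes\C,$$
which commute with direct images by proper equivariant morphisms.}
\medskip

For arbitrary affine stabilizers, and for stacks which need not be
quotients, we prove a topological counterpart.
\medskip

\noindent{\bf Theorem C.} {\it Let $F$ be a complex algebraic stack of
finite type with affine stabilizers, and let $D(F)^c$ be the dg-category of
compact objects in its derived category of $\D$-modules. The groups
$K^{top}_n(D(F)^c)$ are finitely generated, and the Chern character
$$K^{top}_n(D(F)^c)\otimes\C\longrightarrow HP_n(D(F)^c)$$
is an isomorphism.}
\medskip

Here is the idea of the proof of Theorem A. We consider weakly equivariant
$\D_X$-modules which depend on a parameter $a$ in the Lie algebra $\h$ of
$H$. The difference between the two actions of $a$ is a natural
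endomorphism $w$ of these modules, and we compute their $K$-theory relative
to the ``hypersurface'' $w=1$ in two ways. Since $w$ is linear in $a$, this
relative theory is concentrated on the strongly equivariant modules. Since
$w$ is a differential operator of order one, the theory is also
concentrated on the locus where the symbol of $w$ vanishes, and this locus
is $L_F$.

These results are related to several earlier works.

\begin{itemize}
\item The first of the two computations is a form of Koszul duality. It
uses the correspondence of Bernstein--Gelfand--Gelfand \cite{bgg} and
equivariant complexes in the sense of \cite{bl}. At the level of
categories, Koszul duality between $\D$-modules and circle-equivariant
sheaves on formal loop spaces is due to Ben-Zvi and Nadler \cite{bn1}, and
to Chen \cite{ch} for stacks. We do not use their theorems, but they
explain why $L_F$ should appear. Theorem A needs neither derived stacks nor
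circle actions. It describes $K$-theory by two abelian categories of
coherent sheaves.

\item The use of the hypersurface $w=1$ is modelled on dimensional
reduction for matrix factorizations \cite{is}, on linear Koszul duality
\cite{mr}, and on the relation between matrix factorizations and Milnor
fibres in $K$-theory \cite{bd}.

\item Riemann--Roch theorems for equivariant $\D$-modules were studied by
Joshua \cite{jo}. The relation between $\D$-modules on a stack and its
cotangent stack is studied, by means of stability conditions, by McGerty
and Nevins \cite{mn} and by P\u{a}durariu and Toda \cite{pt}.

\item For coherent sheaves on Deligne--Mumford stacks, Riemann--Roch
isomorphisms onto the Chow groups of the inertia stack are found in
\cite{to,eg2,ks,cdh}. The passage from Theorem A to Theorem B follows the
localization method of Thomason and Edidin--Graham.

\item Theorem C is the lattice property of Blanc \cite{bla}. For perfect
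complexes on stacks, such results were proved by Halpern-Leistner and
Pomerleano \cite{hp} and by Khan \cite{kh}. Like Khan's, our argument rests
on the nil-invariance theorem of Konovalov \cite{ko}.
\end{itemize}

The first chapter contains the definitions. The second is the heart of the
text, and constructs the triangle of Theorem A. In the third we treat
direct images, prove Theorem B, and give some examples. The fourth chapter
is independent of the others and proves Theorem C. The appendix recalls
three standard facts in the form in which we use them.
\bigskip

\noindent\underline{\bf Notations and Conventions:}
\medskip

The base field is $\C$. For a linear algebraic group $H$, an
\emph{$H$-variety} is an $H$-stable locally closed subscheme of the
projective space of a representation of $H$. It is a closed subscheme of a
smooth $H$-variety. We write $\Coh^H(Z)$ for the category of equivariant
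coherent sheaves on $Z$, and $\G^H(Z)$ for its $K$-theory.

We fix a basis $(\xi_i)$ of $\h$, with dual basis $(e^i)$, and put
$S=\cO(\h)=\C[e^i]$. We write $\rho(\xi)$ for the infinitesimal action of
$\xi\in\h$ on the sections of an equivariant sheaf. On $\cO_Y$ it is a
vector field, denoted by $\xi_Y$. All $\D$-modules are right modules.

The letter $K$ denotes the connective $K$-theory spectrum, and a
\emph{triangle} is a cofibre sequence of spectra. We use freely the
resolution, d\'evissage and localization theorems of \cite{q}. We also use
the theorem of the heart \cite{ba}: a stable $\infty$-category with a
bounded $t$-structure has the same connective $K$-theory as its heart.

\section{Chapter 1: Generalities}

In the first three chapters, $X$ is an $H$-variety and $F=[X/H]$. We choose
an equivariant closed immersion of $X$ in a smooth $H$-variety $Y$, and an
invariant linear form $\lambda\in(\h^*)^H$.

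\subsection{Equivariant $\D$-modules}

Let $\cW$ be the category of \emph{weakly equivariant} coherent
$\D_Y$-modules supported on $X$. Its objects are equivariant as
$\cO_Y$-modules, and their structure map $M\otimes\D_Y\to M$ is
equivariant. It is a noetherian abelian category, on which the
representations of $H$ act by tensor product. For $M\in\cW$ and $\xi\in\h$,
put
\begin{equation}\label{alpha}
\alpha(\xi)m=\rho(\xi)m+m\cdot\xi_Y-\lambda(\xi)m .
\end{equation}
Since $\rho(\xi)$ acts on $\D_Y$ by $[\xi_Y,-]$, the operator $\alpha(\xi)$
is $\D_Y$-linear. Thus $\alpha:\h\otimes M\to M$ is a morphism of $\cW$,
natural in $M$.

\begin{df}
Let $\cW^0\subset\cW$ be the full subcategory defined by $\alpha=0$. We put
$\K^{\D,\lambda}(F):=K(\cW^0)$, and omit $\lambda$ when it is zero.
\end{df}

For $\lambda=0$, the objects of $\cW^0$ are the strongly equivariant
modules, that is, the coherent $\D$-modules on $F$. By Kashiwara's lemma,
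$\cW^0$ does not depend on $Y$.

\subsection{The Lie algebra of the inertia stack}

Consider on $Y\times\h$ the vector field $v=\sum_i e^i\,(\xi_i)_Y$, which
is tangent to the fibres of the projection to $\h$. Let $L$ be the
intersection of its scheme of zeros with $X\times\h$, and put $L_F=[L/H]$.
The points of $L$ are the pairs $(x,a)$ with $a$ in the Lie algebra of the
stabilizer of $x$. By d\'evissage, only the reduced structure of $L$ matters
in $K$-theory.

For $E\in\Coh^H(L)$, put
\begin{equation}\label{w}
w=\sum_i e^i\,\big(\rho(\xi_i)-\lambda(\xi_i)\big):E\longrightarrow E .
\end{equation}
The derivation $\sum_i e^i\rho(\xi_i)$ is zero on $S$, because $[a,a]=0$.
On $\cO_{Y\times\h}$ it is therefore equal to $v$, and on $\cO_L$ it is
zero. So $w$ is $\cO_L$-linear. It is equivariant because $\lambda$ and
$\sum_ie^i\otimes\xi_i$ are invariant. Hence $w$ is an endomorphism of the
identity functor of $\Coh^H(L)$. On the fibre of $E$ at $(x,a)$, it is the
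action of $a$ minus the scalar $\lambda(a)$.

\subsection{Relative $K$-theory spectra}\label{rel}

Let $\cA$ be a noetherian abelian category, and $w$ an endomorphism of its
identity functor. Let $\cA^{(1)}$ be the Serre subcategory of objects on
which $w-1$ is nilpotent. By d\'evissage, it has the same $K$-theory as the
subcategory defined by $w=1$. By the theorem of the heart, $K(\cA^{(1)})$
is also the $K$-theory of bounded complexes in $\cA$ with cohomology in
$\cA^{(1)}$. The functor which sends $M$ to the cone of $w-1:M\to M$ thus
defines a morphism
$$r:K(\cA)\longrightarrow K(\cA^{(1)}).$$

\begin{df}
The spectrum $K(\cA,w)$ is the homotopy fibre of $r$. For $\cA=\Coh^H(L)$,
we write $\G^{(1)}(L_F)=K(\cA^{(1)})$ and $\G(L_F,w)=K(\cA,w)$.
\end{df}

This construction has the following properties.
\begin{enumerate}
\item It is functorial for exact functors which commute with $w$, and more
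generally for $\C[w]$-linear exact functors between bounded derived
dg-categories.
\item An exact functor $\cA'\to\cA$ whose values are objects on which $w-1$
is invertible induces a morphism $K(\cA')\to K(\cA,w)$. Indeed, its
composite with the cone of $w-1$ takes acyclic values.
\item For a Serre subcategory $\cA'\subset\cA$, there is a triangle
$$K(\cA',w)\longrightarrow K(\cA,w)\longrightarrow K(\cA/\cA',w).$$
Indeed, if $(w-1)^kM$ lies in $\cA'$, then $M\simeq M/(w-1)^kM$ in the
quotient. Hence $(\cA/\cA')^{(1)}=\cA^{(1)}/(\cA')^{(1)}$, and the
localization theorem applies to the source and to the target of $r$.
\end{enumerate}

\section{Chapter 2: The d\'evissage theorem}

In this chapter we compare $\K^{\D,\lambda}(F)$ and $\G(L_F,w)$ by mapping
both to a third spectrum.

Let $\D=\D_Y\boxtimes\cO_{\h}$ be the sheaf of differential operators on
$Y\times\h$ relative to $\h$. Let $\cC$ be the category of weakly
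equivariant coherent $\D$-modules supported on $X\times\h$. Formula
(\ref{alpha}) defines operators $\alpha(\xi)$ on these modules, and we put
$$w=\sum_i e^i\alpha(\xi_i).$$
This operator is $\D_Y$-linear and equivariant. It is $S$-linear because
$\sum_i e^i\rho(\xi_i)$ is zero on $S$. So $w$ is an endomorphism of the
identity functor of $\cC$.

There are two exact functors with values in $\cC$.
\begin{itemize}
\item For $M\in\cW$, we have $M\otimes_{\C}S\in\cC$, on which
$w=\sum_i\alpha(\xi_i)\otimes e^i$. If $M\in\cW^0$, then $w=0$.
\item For $E\in\Coh^H(L)$, we have $E\otimes_{\cO}\D\in\cC$. The
coefficients of $v$ annihilate $E$, so $e\otimes v=0$ for every section $e$
of $E$. Hence $w(e\otimes1)=w(e)\otimes1$, with $w(e)$ given by (\ref{w}),
and the functor commutes with $w$.
\end{itemize}

\begin{thm}\label{main}
The two morphisms
$$\K^{\D,\lambda}(F)\longrightarrow K(\cC,w)\longleftarrow\G(L_F,w)$$
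are equivalences. In particular, there is a triangle
$$\K^{\D,\lambda}(F)\stackrel{\delta_F}{\longrightarrow}\G(L_F)
\stackrel{r}{\longrightarrow}\G^{(1)}(L_F).$$
\end{thm}

The theorem is the conjunction of Propositions \ref{first} and
\ref{second}.

\subsection{Reduction along the Lie algebra}

\begin{prop}\label{first}
The functor $M\mapsto M\otimes S$ induces an equivalence
$K(\cW^0)\simeq K(\cC,w)$.
\end{prop}

\pf By Lemma \ref{quillen}, this functor induces an equivalence
$K(\cW)\simeq K(\cC)$. On $M\otimes S$ the operator $w$ raises the degree
by one, so $w-1$ is injective. We must therefore show that the exact functor
$$q:\cW\longrightarrow\cC^{(1)},\qquad q(M)=(M\otimes S)/(w-1),$$
which is zero on $\cW^0$, gives a triangle
\begin{equation}\label{goal}
K(\cW^0)\longrightarrow K(\cW)\stackrel{q}{\longrightarrow}K(\cC^{(1)}).
\end{equation}

Give the $e^i$ weight one. Let $\cC^{gr}$ be the category of graded objects
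of $\cC$, and $\cC^{gr}_0$ its subcategory defined by $w=0$. Here $w$ is a
morphism $P(-1)\to P$. By Lemma \ref{quillen},
$$K(\cC^{gr})\simeq\bigoplus_{n\in\Z}K(\cW)z^n,$$
where the summand $z^n$ is given by $V\mapsto V\otimes S(-n)$.

A graded module on which $w$ is invertible is determined by its part of
weight zero. On this part we let $e^i$ act by $e^i/w$, and obtain a module
with $w=1$. Conversely, a module $N$ with $w=1$ comes from $N[w,w^{-1}]$.
So the functor $P\mapsto P/(w-1)P$ identifies the quotient of $\cC^{gr}$ by
the $w$-torsion modules with the subcategory $w=1$ of $\cC$. Localization
and d\'evissage give a triangle
\begin{equation}\label{gradedloc}
K(\cC^{gr}_0)\longrightarrow K(\cC^{gr})\longrightarrow K(\cC^{(1)}).
\end{equation}
On the summand $z^0$, its second morphism is $q$. It remains to compute its
first term.

An \emph{equivariant complex} is a bounded complex $(N,\partial)$ in $\cW$,
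with morphisms $\iota:\h\otimes N^n\to N^{n-1}$ of $\cW$ such that
$$\iota_\xi\iota_\eta+\iota_\eta\iota_\xi=0,\qquad
\partial\iota_\xi+\iota_\xi\partial=\alpha(\xi).$$
Equivariant complexes form an abelian category $\cE$. We do not invert
quasi-isomorphisms in $\cE$. For $V\in\cW$, let $C_n(V)$ be the complex
$V\stackrel{id}{\to}V$ in degrees $n$ and $n+1$, with $\iota=\alpha$.

\begin{lem}\label{eqcx}
The inclusion of $\cW^0$ in degree zero and the functors $C_n$ induce an
equivalence
$$K(\cW^0)\oplus\bigoplus_{n\in\Z}K(\cW)\simeq K(\cE).$$
\end{lem}

\pf Let $\cE_{[a,b]}$ consist of the complexes concentrated in degrees
$a,\dots,b$. Then $\cE_{[0,0]}=\cW^0$. Suppose $a<b$.

The functor $N\mapsto N^b$ from $\cE_{[a,b]}$ to $\cW$ is exact, with kernel
$\cE_{[a,b-1]}$. A morphism $f:N^b\to V$ extends uniquely to a morphism
$N\to C_{b-1}(V)$, by $f\partial$ in degree $b-1$. This extension commutes
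with $\iota$ because $\partial\iota_\xi=\alpha(\xi)$ on $N^b$. So $C_{b-1}$
is an exact and fully faithful right adjoint. Hence
$\cE_{[a,b]}/\cE_{[a,b-1]}\simeq\cW$, and $C_{b-1}$ splits the localization
triangle.

In the same way, $C_a$ is an exact and fully faithful left adjoint of
$N\mapsto N^a$. It splits the localization triangle of
$\cE_{[a+1,b]}\subset\cE_{[a,b]}$. We conclude by letting $b$ increase and
$a$ decrease from $0$. \eop

\begin{lem}\label{hearts}
There is an equivalence $K(\cE)\simeq K(\cC^{gr}_0)$ whose composite with
$K(\cC^{gr}_0)\to K(\cC^{gr})$ is induced by the functor which sends $N$ to
the complex
$$\Phi(N)^{-n}=N^n\otimes S(-n),\qquad d=\sum_i\iota_{\xi_i}\otimes e^i .$$
\end{lem}

\pf We exhibit the two categories as the hearts of two bounded
$t$-structures on the same stable $\infty$-category.

Let $\C[w,h]$ be the Koszul algebra, with $h$ of degree $-1$ and weight one,
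$h^2=0$ and $dh=w$. The functor
$$A(P)=P\otimes_{\C[w]}\C[w,h]=Cone\big(w:P(-1)\to P\big)$$
is a monad on bounded complexes in $\cC^{gr}$. It preserves
quasi-isomorphisms, and so induces an exact monad on the stable
$\infty$-category $D^b(\cC^{gr})$. Let $\cB$ be its category of modules.

For the standard $t$-structure, $A$ is right $t$-exact, and
$H^0A(P)=P/wP$ for $P\in\cC^{gr}$. By Lemma \ref{monad}, $\cB$ has a bounded
$t$-structure with heart $\cC^{gr}_0$.

Now consider the linear $t$-structure of Lemma \ref{bgg}. Its heart consists
of the complexes $\Phi(N)$, where $N$ is a bounded graded object of $\cW$
with anticommuting operators $\iota_\xi$. The term of degree $-n$ of
$A\Phi(N)$ is $(N^n\oplus N^{n-1})\otimes S(-n)$. So $A\Phi(N)$ is again a
linear complex, and $A$ is $t$-exact. By Lemma \ref{monad}, $\cB$ has a
second bounded $t$-structure. Its heart consists of the linear complexes
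with an $S$-linear operator $h$, of degree $-1$ and weight one, such that
$$h^2=0,\qquad dh+hd=w .$$
Because of its degree and weight, such an $h$ is of the form
$\partial\otimes1$ with $\partial:N^n\to N^{n+1}$. Comparing the
coefficients of the $e^i$, the two equations become $\partial^2=0$ and
$\iota_\xi\partial+\partial\iota_\xi=\alpha(\xi)$. The second heart is
therefore $\cE$.

The theorem of the heart gives $K(\cE)\simeq K(\cB)\simeq K(\cC_0^{gr})$,
and these equivalences are compatible with the forgetful functor
$\cB\to D^b(\cC^{gr})$. \eop

By the two lemmas, the first morphism of (\ref{gradedloc}) has the form
$$K(\cW^0)\oplus\bigoplus_{n}K(\cW)\longrightarrow\bigoplus_nK(\cW)z^n .$$
On $K(\cW^0)$ it is the natural morphism to the summand $z^0$. By
additivity, on the summand given by $C_n$ it is $(-1)^n(z^n-z^{n+1})$. The
cofibre of its restriction to $\bigoplus_nK(\cW)$ is $K(\cW)$, identified
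with the summand $z^0$. Its cofibre is therefore the cofibre of
$K(\cW^0)\to K(\cW)$. This gives the triangle (\ref{goal}), and proves the
proposition. \eop

\subsection{Reduction along the cotangent directions}

\begin{prop}\label{second}
The functor $E\mapsto E\otimes\D$ induces an equivalence
$\G(L_F,w)\simeq K(\cC,w)$.
\end{prop}

\pf Let $Z$ be an $H$-stable closed subset of an $H$-stable open subset $U$
of $Y\times\h$. Denote by $\cC_Z$ the category of weakly equivariant
coherent $\D|_U$-modules supported on $Z$. It does not depend on $U$, and
$\cC=\cC_{X\times\h}$.

Every equivariant quasi-coherent sheaf is the union of its equivariant
coherent subsheaves \cite{th1}. So equivariant coherent $\D$-modules extend
from open subsets, and $\cC_Z/\cC_{Z'}\simeq\cC_{Z-Z'}$ for $Z'\subset Z$
closed and $H$-stable. By \ref{rel} (3), we have triangles
\begin{equation}\label{loc}
K(\cC_{Z'},w)\longrightarrow K(\cC_Z,w)\longrightarrow K(\cC_{Z-Z'},w).
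\end{equation}

\begin{lem}\label{off}
If $v$ does not vanish at any point of $Z$, then $K(\cC_Z,w)=0$.
\end{lem}

\pf Choose $U$ so that $v$ has no zero on $U$. By (\ref{loc}), applied to
$Z\subset U$, we may suppose that $Z=U$ is open.

Let $T$ be the tangent bundle of $U$ relative to $\h$, and $E$ an
equivariant quasi-coherent sheaf on $U$. Filter $E\otimes\D$ by the order of
operators. We have
$$w(e\otimes1)=e\otimes v+
\sum_ie^i\big(\rho(\xi_i)-\lambda(\xi_i)\big)e\otimes1 .$$
So $w-1$ raises the order by one, and induces multiplication by $v$ on
$E\otimes Sym\,T$. Locally $v$ is part of a basis of $T$, so this
multiplication is injective. It follows that $w-1$ is injective, and that
$$\Theta(E)=(E\otimes\D)/(w-1)$$
has a natural filtration with associated graded $E\otimes Sym(T/\cO v)$.

The functor $\Theta$ is left adjoint to the forgetful functor from
$\D$-modules with $w=1$ to equivariant quasi-coherent sheaves. This
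forgetful functor is conservative and commutes with colimits, so
$\D$-modules with $w=1$ are the modules over the monad $\Theta$. Lemma
\ref{quillen} applies both to $-\otimes\D$ and to $\Theta$. Thus in
$$\G^H(U)\longrightarrow K(\cC_U)\stackrel{r}{\longrightarrow}
K(\cC_U^{(1)})$$
the first morphism and the composite are equivalences. Hence so is $r$.
\eop

\begin{lem}\label{on}
For every $H$-stable locally closed subscheme $Z$ of $L$, induction gives an
equivalence $K(\Coh^H(Z),w)\simeq K(\cC_Z,w)$.
\end{lem}

\pf Both sides have localization triangles, and induction is compatible with
them. By d\'evissage and noetherian induction, we may suppose $Z$ reduced
and replace it by a non-empty $H$-stable open subset. By generic smoothness,
we may then suppose that $Z$ maps smoothly to a smooth $H$-stable locally
closed subvariety $\Sigma$ of $\h$.

The ideal of $\Sigma$ is central in $\D$, and is nilpotent on every object
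of $\cC_Z$. By d\'evissage, we may restrict to the modules which it
annihilates, both in $\cC_Z$ and in $\cC_Z^{(1)}$. Now $Z$ and
$Y\times\Sigma$ are smooth over $\Sigma$. Kashiwara's lemma, with parameters
in $\Sigma$, shows that
$$M\longmapsto M^{\natural}=\{m\in M\;|\;m\cdot I_Z=0\}$$
is an equivalence onto the weakly equivariant coherent
$\D_{Z/\Sigma}$-modules. It sends $E\otimes\D$ to $E\otimes\D_{Z/\Sigma}$.

The coefficients of $v$ lie in $I_Z$, so $m\cdot v=0$ for
$m\in M^{\natural}$. Thus $w$ acts on $M^{\natural}$ by formula (\ref{w}),
which depends only on the underlying equivariant $\cO_Z$-module.
Consequently $M$ lies in $\cC_Z^{(1)}$ if and only if the $\cO_Z$-module
$M^{\natural}$ is a union of objects of $\Coh^H(Z)^{(1)}$.

On $E\otimes\D_{Z/\Sigma}$ the endomorphism $w$ is $w\otimes1$. So
$\Coh^H(Z)^{(1)}$ is stable under the tensor product with the steps of the
order filtration, and with $T_{Z/\Sigma}$. We can therefore apply Lemma
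\ref{quillen} to the monad $-\otimes\D_{Z/\Sigma}$, first over $\Coh^H(Z)$
and then over $\Coh^H(Z)^{(1)}$. It gives equivalences on the sources and on
the targets of $r$, hence on the fibres. \eop

By Lemma \ref{off} and (\ref{loc}), $K(\cC_L,w)\simeq K(\cC,w)$. We conclude
by Lemma \ref{on} with $Z=L$. \eop

\noindent\underline{Remark:} When $H$ is finite, $L_F=F$ and $w=0$. The
morphism $\delta_F$ is then the inverse of induction, as in \cite{to}.

\section{Chapter 3: Riemann--Roch theorems}

We first show that the triangle of Theorem \ref{main} is covariant, which
completes the proof of Theorem A. We then compose $\delta_F$ with the
Riemann--Roch transformation of $L_F$.

\subsection{Direct images}

\begin{prop}\label{cov}
Let $f:X\to X'$ be a proper equivariant morphism of $H$-varieties, let
$F'=[X'/H]$, and let $Lf:L_F\to L_{F'}$ be the induced proper morphism. The
equivalences of Theorem \ref{main} carry the direct image
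$f_+:\K^{\D,\lambda}(F)\to\K^{\D,\lambda}(F')$ to
$Lf_*:\G(L_F,w)\to\G(L_{F'},w)$. In particular,
$$\delta_{F'}\circ f_+=Lf_*\circ\delta_F ,$$
and $\delta_F$ does not depend on the choice of $Y$.
\end{prop}

\pf Suppose first that $f$ extends to an equivariant morphism $g:Y\to Y'$ of
the ambient varieties. The usual direct image
$$g_+M=Rg_*\big(M\otimes^{L}_{\D_Y}\D_{Y\to Y'}\big)$$
is defined for weakly equivariant modules, with or without parameters in
$\h$. It preserves coherence, because $g$ is proper on the supports.

The section $1$ of $\D_{Y\to Y'}$ is invariant, and satisfies
$\xi_Y\cdot1=1\cdot\xi_{Y'}$. Hence
$\alpha(\xi)(m\otimes1)=\alpha(\xi)m\otimes1$. So $g_+$ is a $\C[w]$-linear
functor $D^b(\cC)\to D^b(\cC')$, and induces a morphism
$K(\cC,w)\to K(\cC',w)$. Flat base change and the projection formula give
natural $\C[w]$-linear isomorphisms
$$g_+(M\otimes S)\simeq(g_+M)\otimes S,\qquad
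g_+(E\otimes\D)\simeq R(Lf)_*E\otimes\D' .$$
These are the required compatibilities.

In general, embed $X$ in $Y\times Y'$ by the graph of $f$, and apply the
preceding case to the two projections. For $f=id$, this gives the
independence of $Y$. \eop

\subsection{Stacks without tori}

From now on $\lambda=0$. We say that $F$ is \emph{without tori} if none of
its stabilizers contains $\G_m$. This means that their identity components
are unipotent.

\begin{cor}\label{safe}
The category $\Coh^H(L)^{(1)}$ is zero if and only if $F$ is without tori.
In this case
$$\delta_F:\K^{\D}(F)\longrightarrow\G(L_F)$$
is an equivalence. If moreover $X$ is smooth, with moment map
$\mu:T^*X\to\h^*$, then $\K^{\D}(F)\simeq\G(T^*F)$, where
$T^*F=[\mu^{-1}(0)/H]$.
\end{cor}

\pf Suppose that $F$ is without tori, and let $(x,a)$ be a point of $L$.
Then $a$ is tangent to a unipotent subgroup of the stabilizer of $(x,a)$. So
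$w$ is nilpotent on the fibres of every sheaf, and $w-1$ is invertible by
Nakayama's lemma.

Conversely, suppose that $a$ generates a subgroup $\G_m$ of the stabilizer
of $x$. Choose a representation $V$ of $H$ on which $a$ has a non-zero
eigenvalue, and rescale $a$ so that this eigenvalue is $1$. The cokernel of
$w-1$ on $V\otimes\cO_L$ is then non-zero at $(x,a)$.

For the last assertion, take $Y=X$ and put $P=T^*X\times\h$. Let
$P_1\subset P$ be the hypersurface $\langle\mu(p),a\rangle=1$, and put
$$Z_1=L\times_XT^*X,\qquad Z_2=\mu^{-1}(0)\times\h .$$
The open set $P-Z_1$ is a vector bundle over $(X\times\h)-L$, and $P_1$ is
an affine subbundle of it. By homotopy invariance \cite{th1}, the
restriction $\G^H(P-Z_1)\to\G^H(P_1)$ is an equivalence. So $\G^H(Z_1)$ is
the fibre of $\G^H(P)\to\G^H(P_1)$. The same holds for $Z_2$, since $P-Z_2$
is a vector bundle over $T^*X-\mu^{-1}(0)$. Therefore
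$$\G^H(L)\simeq\G^H(Z_1)\simeq\G^H(Z_2)\simeq\G^H(\mu^{-1}(0)).$$
\eop

\begin{thm}[Grothendieck--Riemann--Roch]\label{grr}
If $F$ is without tori, there are isomorphisms
$$\tau^{\D}_F:\K^{\D}_n(F)_{\C}\stackrel{\sim}{\longrightarrow}
CH_*(I_F,n)_{\C}$$
such that $\tau^{\D}_{F'}\circ f_+=If_*\circ\tau^{\D}_F$ for every proper
equivariant morphism $f$ between $H$-varieties whose quotients are without
tori.
\end{thm}

The higher Chow groups of a quotient stack are here the equivariant ones.
\medskip

\pf Fix an embedding of $H$ in $GL_N$ and replace $X$ by $GL_N\times^HX$. We
may thus suppose that $H=GL_N$. Let $T$ be the diagonal torus and $W$ the
Weyl group. For $t\in T$, let $H_t$ be the centralizer of $t$.

The stabilizers of $T$ on $L$ are finite. So $L$ has a finite stratification
by $T$-varieties of the form $Z\times T/\Gamma$, with $\Gamma$ finite
\cite{th2}. By localization, the $R(T)_{\C}$-module $\G_n^T(L)_{\C}$ is
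annihilated by a power of the ideal of the finite set
$\{t\;|\;L^t\neq\emptyset\}$. It is therefore the direct sum of its
localizations at these points. The same argument shows that $L-L^t$
contributes nothing at $t$. So the direct image gives an isomorphism
$$\G_n^T(L^t)_{\C,t}\simeq\G_n^T(L)_{\C,t}.$$

An equivariant sheaf on $L^t$ is the direct sum of its eigensheaves for $t$.
Multiplying each summand of $K$-theory by the corresponding eigenvalue
identifies $\G_n^T(L^t)_{\C,t}$ with $\G_n^T(L^t)_{\C,1}$. For an action with
finite stabilizers, the equivariant Riemann--Roch transformation is a
covariant isomorphism from this last group onto $CH^T_*(L^t,n)_{\C}$
(\cite{eg1} for $n=0$, and \cite{kr} in general). We obtain a covariant and
$W$-equivariant isomorphism
$$\G_n^T(L)_{\C}\simeq\bigoplus_{t\in T}CH_*^T(L^t,n)_{\C}.$$
Each $H_t$ is a product of general linear groups, whose Weyl group is the
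stabilizer of $t$ in $W$. Taking invariants, and using the formula for flag
bundles, we find
\begin{equation}\label{sum}
\G_n(L_F)_{\C}\simeq\bigoplus_{t\in T/W}CH_*^{H_t}(L^t,n)_{\C}.
\end{equation}

It remains to identify the right hand side. We have $I_F=[I/H]$, where
$I=\{(x,g)\;|\;gx=x\}$. If $(x,a)\in L$, then $a$ is nilpotent. So the
formula
$$(\gamma,x,a)\longmapsto\big(\gamma x,\;\gamma\,t\exp(a)\,\gamma^{-1}\big)$$
defines a morphism of reduced schemes
$$\coprod_{t\in T/W}H\times^{H_t}L^t\longrightarrow I .$$
It is bijective, because a stabilizer contains the Jordan components of its
elements. In particular, only finitely many characteristic polynomials occur
on $I$, and each defines an open and closed subset. When the characteristic
polynomial of $g$ is fixed, $g_s$ and $\log g_u$ are polynomials in $g$. So
the morphism is an isomorphism, and it is natural in $X$.

The right hand side of (\ref{sum}) is thus $CH_*(I_F,n)_{\C}$. We define
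$\tau_F^{\D}$ as the composite of $\delta_F$ and (\ref{sum}), and conclude
by Corollary \ref{safe} and Proposition \ref{cov}. \eop

\subsection{Examples of applications}\label{ex}

\noindent\underline{Example:} Let $\G_a$ act on $\mathbf{A}^2$ by
$s\cdot(x,y)=(x,y+sx)$, and let $F$ be the quotient. Then $\G_0(F)=\Z$. On
the other hand, $L=\{(x,y,a)\;|\;ax=0\}$ is the union of two planes, and
Corollary \ref{safe} gives $\K_0^{\D}(F)=\Z^2$. So $L_F$ cannot be replaced
by $F$, even when the stabilizers are unipotent.
\medskip

\noindent\underline{Example:} Let $F=B\G_m$, with a twist $\lambda\in\C$.
Then $L=\mathbf{A}^1$, and $w=(n-\lambda)a$ on sheaves of weight $n$. In
weight $n\neq\lambda$, the morphism $r$ is the restriction from
$\mathbf{A}^1$ to the point $1/(n-\lambda)$, which is an equivalence. So
$\K^{\D,\lambda}(F)$ is $K(\C)$ if $\lambda$ is an integer, and zero
otherwise, as it should be.
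\medskip

Theorem \ref{main} can also be read in the other direction, to compute the
$K$-theory of the sheaves with $w=1$.

\begin{cor}
Let $H$ be a linear algebraic group. Consider the equivariant coherent
sheaves on $\h$ whose tautological endomorphism is the identity. Their
Grothendieck group is free on the classes of the sheaves
$(V\otimes\cO_{\h})/(w-1)$, where $V$ runs through the irreducible
representations on which the identity component of $H$ acts non-trivially.
\end{cor}

\pf Take for $X$ a point in (\ref{goal}). Then $\cW$ is the category of
representations of $H$, and $\cW^0$ is that of representations of
$\pi_0(H)$. \eop

For $H=SL_2$, the simple sheaves are indexed by the orbits of the matrices
$diag(1/n,-1/n)$ with $n\geq1$. The representation of highest weight $m$
gives the sum of those with $n\leq m$ and $n\equiv m$ modulo $2$, which is
indeed a unitriangular change of basis.

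\section{Chapter 4: Comparison with periodic homology}

In this chapter, $F$ is any algebraic stack of finite type with affine
stabilizers. Its derived category of $\D$-modules $D(F)$ is compactly
generated \cite{dg}. The compact objects are coherent. The converse holds
when no stabilizer contains $\G_m$, but not in general.

We say that a dg-category has the \emph{lattice property} if its topological
$K$-groups are finitely generated and the Chern character
$K^{top}\otimes\C\to HP$ is an equivalence. We use the following results.
\begin{enumerate}
\item The functors $K^{top}$ and $HP$ are Morita invariant, and send exact
sequences of dg-categories to triangles. The spectrum $K^{top}(A)$ depends
only on the functor $R\mapsto K(A\otimes R)$ on smooth commutative
$\C$-algebras \cite{bla}.
\item If a dg-algebra $A$ has no cohomology in positive degrees, then
$A\to H^0(A)$ induces equivalences on $HP$ \cite{go} and on $K^{top}$
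\cite{ko}.
\item Let $B$ be a positively filtered algebra such that $HH_i(gr\,B)=0$ for
large $i$. Then $HP(B_0)\simeq HP(B)$ \cite{blo}.
\item If a finite group $\Gamma$ acts on a smooth affine variety $U$, then
$\cO(U)\rtimes\Gamma$ has the lattice property \cite{hp}.
\end{enumerate}

\begin{thm}
The category $D(F)^c$ has the lattice property.
\end{thm}

\pf Let $i:Z\to F$ be a closed immersion, with complement $j:F'\to F$. The
functors $i_*$ and $j^*$ have right adjoints which commute with direct sums
\cite{dg}. By Kashiwara's lemma and compact generation, they give an exact
sequence
$$D(Z)^c\longrightarrow D(F)^c\longrightarrow D(F')^c .$$
By (1) and noetherian induction, we may suppose $F$ reduced and replace it
by a non-empty open substack.

We may thus suppose that $F$ is a gerbe over a smooth affine variety, and
that it has a section $p:Y\to F$ over a finite \'etale cover $Y$ of this
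variety. Over an algebraic closure of the function field, the automorphism
group of $p$ has a Levi decomposition, and its reductive part is defined
over $\C$. After shrinking $F$ and enlarging the cover, we may therefore
suppose that $Aut(p)$ is the semi-direct product of a smooth unipotent group
scheme and a constant reductive group $R$. The unipotent part does not
change the category of $\D$-modules, so the pull-back of the gerbe to $Y$
has the category $D(Y)\otimes D(BR)$.

Consider the functor $\Psi(M)=\Gamma(Y,p^!M)$, shifted so as to be
$t$-exact. It is conservative and commutes with colimits. It has a left
adjoint, since this is true of the inverse image by a finite \'etale
morphism, of the forgetful functor on $D(BR)$ \cite{dg}, and of
$\Gamma(Y,-)$. Hence $\Psi$ is corepresented by a compact generator $P$. As
$\Psi$ is left $t$-exact, $P$ lies in $D(F)^{\leq0}$. As $\Psi$ is right
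$t$-exact, the endomorphism algebra $A=\Psi(P)$ has no cohomology in
positive degrees. So $D(F)$ is the derived category of $A$, and its heart is
the category of $H^0(A)$-modules.

Let $F_0$ be the Deligne--Mumford stack obtained from $F$ by dividing the
stabilizers by their identity components. After shrinking, $F_0=[U/\Gamma]$
with $U$ smooth and affine and $\Gamma$ finite \cite[6.1]{lm}. Since
$F\to F_0$ is a gerbe with connected band, $D(F)$ and $D(F_0)$ have the same
heart. So $H^0(A)$ is Morita equivalent to $B=\D(U)\rtimes\Gamma$. By (1)
and (2), it is enough to treat $B$.

Filter $B$ by the order of operators. Then $B_0=\cO(U)\rtimes\Gamma$ and
$gr\,B=\cO(T^*U)\rtimes\Gamma$. By (3), $HP(B_0)\simeq HP(B)$. By Quillen's
theorem on filtered rings, $B_0\to B$ induces an equivalence on $K$-theory
after tensoring with any smooth commutative algebra. So
$K^{top}(B_0)\simeq K^{top}(B)$ by (1), and we conclude by (4). \eop

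\noindent\underline{Remark:} Ben-Zvi and Nadler \cite{bn2} identify the
Hochschild homology of $D(F)$ with the renormalized Borel--Moore homology of
$I_F$, the circle acting by rotation of loops. The theorem then says that
$K^{top}(D(F)^c)\otimes\C$ is the Tate construction for this action. This
may be regarded as the analogue, for $\D$-modules on an arbitrary stack, of
To\"en's cohomology with coefficients in representations.

\subsection{Conclusion}

For quotient stacks, Theorem A settles the comparison between the $K$-theory
of coherent $\D$-modules and that of coherent sheaves. Two things are not
proved here. First, we obtain an isomorphism onto Chow groups only for
stacks without tori. In the presence of tori, we have the triangle of
Theorem A and the topological statement of Theorem C, which concerns compact
objects. Second, we treat direct images only for representable morphisms.
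\medskip

\noindent\underline{Question:} In the presence of tori, is
$\K_*^{\D}(F)\otimes\C$ computed by a Tate construction on the motivic
Borel--Moore homology of $I_F$?

\section{Appendix}

\subsection{Filtered monads}

The following is the theorem of Quillen on filtered rings
\cite[\S6, Theorems 6 and 7]{q}. We recall the proof to show that it applies
in the generality needed.

Let $\cA$ be a noetherian abelian category of equivariant sheaves. Let $\cV$
be an equivariant vector bundle, or a representation of $H$, such that the
tensor product with $\cV$ is an exact endofunctor of $\cA$.

\begin{lem}\label{quillen}
Let $\Theta$ be a monad on $Ind(\cA)$ which commutes with colimits. Suppose
that it has an exhaustive multiplicative filtration
$id=\Theta_0\subset\Theta_1\subset\cdots$ with
$gr\,\Theta\simeq Sym\,\cV\otimes-$. Then finitely generated
$\Theta$-modules form a noetherian abelian category, and the free module
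functor induces an equivalence on $K$-theory. The $K$-theory of finitely
generated graded $gr\,\Theta$-modules is $\bigoplus_{n\in\Z}K(\cA)z^n$.
\end{lem}

\pf Noetherianity is Hilbert's basis theorem. Let
$\Theta'=\bigoplus_n\Theta_n\hbar^n$ be the Rees monad, and consider finitely
generated graded modules $M$ over $gr\,\Theta$ or over $\Theta'$.

The derived functors of the module of generators $M\mapsto M/M_+$ are
computed by the Koszul complex of $\cV$, together with $\hbar$ in the second
case. They vanish beyond the degree $rk\,\cV+1$, and the higher ones vanish
on free modules. By the resolution theorem, we may restrict to the modules
on which the higher ones vanish. Such a module, filtered by the degrees of
its generators, has successive quotients which are free on the graded pieces
of $M/M_+$. By additivity, both graded categories have $K$-theory
$\bigoplus_nK(\cA)z^n$.

The category of $\Theta$-modules is the quotient of that of graded
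$\Theta'$-modules by the $\hbar$-torsion modules. By localization and
d\'evissage, its $K$-theory is the cofibre of $1-z$, which is $K(\cA)$. \eop

\subsection{Linear complexes and $t$-structures}

\begin{lem}\label{bgg}
The complexes $\Phi(N)$ of Lemma \ref{hearts}, where $N$ is a bounded graded
object of $\cW$ with anticommuting operators $\iota_\xi$ of degree $-1$,
form the heart of a bounded $t$-structure on $D^b(\cC^{gr})$. The morphisms
in this heart are the morphisms of complexes.
\end{lem}

\pf The objects $N$ are the graded $\Lambda\h$-modules in $\cW$. By
totalization, $\Phi$ extends to a functor from their bounded derived
category to $D^b(\cC^{gr})$. This functor is an equivalence, by the
correspondence of Bernstein--Gelfand--Gelfand (\cite{bgg},
\cite[2.12]{bgs}). The usual proof applies to modules in $\cW$. Indeed, the
quasi-inverse is the Koszul complex, whose cohomology is finite by
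noetherianity. After filtering, the unit and the counit become the Koszul
resolution of $\C$ tensored with an object of $\cW$. One then transports the
standard $t$-structure. \eop

\begin{lem}\label{monad}
Let $A$ be an exact monad on a stable $\infty$-category with a bounded
$t$-structure, and suppose that $A$ is right $t$-exact. Then the category of
$A$-modules has a bounded $t$-structure for which the forgetful functor is
$t$-exact. Its heart is the category of modules over the monad $H^0A$.
\end{lem}

\pf The monad $A$ preserves the objects concentrated in degrees $<n$. It is
therefore compatible with the localization $\tau^{\geq n}$, and for every
module $P$ the morphism $P\to\tau^{\geq n}P$ is a morphism of modules. This
gives the truncations. The bar resolution shows that there is no non-zero
morphism from a module in degrees $\leq0$ to a module in degrees $\geq1$. It
also identifies the modules in degree zero with the $H^0A$-modules. \eop

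\end{document}
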